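\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Linearly many consecutive lengths in the cycle spectrum of 4-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondy conjectured in 1973 that a 4-connected planar graph on $n$ vertices misses at most one cycle length between $3$ and $n$, and Malkevitch conjectured that this length can only be $4$. Starting with Tutte's theorem, a series of papers has established the lengths $n,n-1,\dots,n-7$.

We prove these conjectures on an interval of linear size. There are absolute constants $c>0$ and $k_0$ such that every 4-connected planar graph on $n$ vertices has a cycle of every length in $[(1-c)n,\,n-k_0]$.
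\end{abstract}

\section{Introduction}

By the \emph{cycle spectrum} of a graph we mean the collection of all integers that occur as the length of one of its cycles. Merker~\cite{Me} asked how large the gaps in the cycle spectrum of a 3-connected planar graph can be. Cui and Lo~\cite{CL} answered this: if such a graph has a cycle of length at least $k\ge5$, then it has one of length in $[k,2k+3]$, and no shorter interval will do. For 4-connected planar graphs, which are Hamiltonian by a theorem of Tutte~\cite{T56}, the gaps are expected to disappear.

\begin{conjecture}[Bondy~\cite{Bo}]\label{conj:B}
A 4-connected planar graph on $n$ vertices has cycles of all lengths from $3$ to $n$, except possibly for one even length.
\end{conjecture}

\begin{conjecture}[Malkevitch~\cite{Ma}]\label{conj:M}
A 4-connected planar graph on $n$ vertices with a cycle of length $4$ has cycles of all lengths from $3$ to $n$.
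\end{conjecture}

The length $n-1$ follows from Tutte's work, as observed by Nelson (see~\cite{Th}). Thomas and Yu~\cite{TY} obtained $n-2$, Sanders~\cite{Sa} obtained $n-3$, Chen, Fan and Yu~\cite{CFY} obtained $n-4$, $n-5$ and $n-6$, and Cui, Hu and Wang~\cite{CHW} obtained $n-7$. Lo~\cite{Lo} found all lengths from $\lfloor n/2\rfloor$ to $\lceil n/2\rceil+3$. Each of these results gives a bounded number of lengths. We give linearly many.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $k_0$ such that every $4$-connected planar graph on $n$ vertices has a cycle of length $n-k$ for every integer $k$ with $k_0\le k\le cn$.
\end{theorem}

This does not settle Conjectures~\ref{conj:B} and~\ref{conj:M}. It says nothing about $k<k_0$ or about lengths below $(1-c)n$, and we do not optimize the constants.

In Section~\ref{sec:struct} we group the chords of a Hamilton cycle into ladders. Some ladders allow the cycle to be rerouted locally, and the others form rigid tubes. In Section~\ref{sec:res} we construct a reservoir, which is a part of a cycle that can be shortened by any amount in an interval of length $w$. In particular, we turn a long tube into a reservoir by choosing a new Hamilton cycle. In Section~\ref{sec:short} we show that either the cycle can be shortened by $cn$ in steps of at most $w$, or there is a tube long enough to double $w$. Long faces are the main obstacle to small steps. We overcome it by reinserting their vertices elsewhere on the cycle.

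Rerouting along two interlacing pairs of parallel chords was used by Gir\~ao, Kittipassorn and Narayanan~\cite{GKN}. Buci\'c, Gishboliner and Sudakov~\cite{BGS} cut a Hamilton cycle into sections and added up modifications acting at different scales. The count of faces in Lemma~\ref{lem:base} is in the spirit of Lo~\cite{Lo}.

\section{Structural results}\label{sec:struct}

Throughout, $G$ is a 4-connected plane graph on $n$ vertices, and the constants in $O$ and $\Omega$ are absolute. We use two theorems of Tutte~\cite{T56,T63}.
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item Any two edges on a common face of $G$ lie in a Hamilton cycle.
\item Every facial cycle of $G$ is induced, and deleting its vertices leaves a connected graph.
\end{enumerate}

Fix a Hamilton cycle $D$. An \emph{arc} is a subpath of $D$. Each chord lies on one of the two sides of $D$, and each vertex meets at least two chords. A vertex is \emph{one-sided} if all its chords lie on the same side, and \emph{two-sided} otherwise.

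The following notions depend on a \emph{scale} $s$, where $s$ and $m:=n/s$ are large. Divide $D$ greedily into $O(m)$ disjoint arcs, called \emph{windows}, each of which is a single vertex or has degree sum at most $s$. A window has at most $s/4$ vertices. A chord is \emph{short} if its ends lie in the same window or in consecutive windows, and \emph{long} otherwise. The arc of a short chord joins its ends within these windows. The chord \emph{covers} the interior vertices of its arc, whose degree sum is at most $2s$. A face is \emph{hanging} if it lies between a short chord and its arc. A vertex is \emph{dirty} if it is covered or meets a short chord. There are at most three times as many dirty vertices as covered ones.

The long chords on one side that join two given windows form a \emph{bundle}. By outerplanarity there are $O(m)$ bundles. The chords of a bundle are linearly ordered, and their ends move monotonically along both windows. For chords $e\le f$ of a bundle, the \emph{ladder} $[e,f]$ consists of the chords from $e$ to $f$, called its \emph{rungs}. Its two \emph{rails} are the arcs joining the ends of $e$ and $f$ within the two windows. Its \emph{size} is the number of interior vertices of the rails, and its \emph{cells} are the faces containing two consecutive rungs. We also regard cells and bundles as ladders. The ladder is a \emph{split} if $e$ and $f$ are disjoint. Otherwise one rail is a single vertex, and the ladder is a \emph{fan} with this vertex as its centre.

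By planarity, a long chord on the side of a bundle belongs to that bundle if it meets the interior of one of its rails. Only $O(m)$ faces are neither hanging nor cells, since such a face contains the first or last chord of a bundle, unless its side has no long chord.

An arc is \emph{polar} on a side if the long chords on this side that meet it have a common end outside the arc, called its \emph{pole}. We include the case where there are no such chords and no pole.

\begin{lemma}\label{lem:dec}
There is a family of $O(m)$ ladders which share no cell and contain all but $O(m)$ cells. Each member is declared to be a fan, \emph{closed} or \emph{open}, and the following hold.
\begin{enumerate}[label=\emph{\textbf{(\Alph*)}}]
\item The rails of a closed ladder lie in the interior of the rails of its bundle and are polar on the other side. Their poles lie on neither rail.
\item An open ladder $L=[e,f]$ lies in a ladder $L^+=[e^-,f^+]$ such that $[e^-,e]$ and $[f,f^+]$ are splits.
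\item For each open $L$ there is a ladder $M$ on the other side, with rails $I$ and $Q$, such that $I$ contains a rail $A^+$ of $L^+$. Moreover, $M$ contains two splits whose rails in $I$ lie strictly before and strictly after $A^+$.
\item Either the other rail $B^+$ of $L^+$ is disjoint from $Q$, or $L$ is \emph{cylindrical}: $B^+$ lies in the interior of $Q$, and $I$ and $Q$ lie in the rails of the bundle of $L$.
\item Define the \emph{support} of $L$ as the union of the rails of the bundles of $L$ and $M$ if $L$ is cylindrical, and as $I\cup Q\cup B^+$ otherwise. Then each vertex lies in supports of ladders from only $O(1)$ bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
We mark $O(m)$ vertices in three rounds. First mark the ends of the first and last chord of every bundle. Second, whenever such a mark is an interior vertex of a rail of a bundle, mark the ends of the nearest chords of that bundle before and after it.

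For a maximal unmarked arc $J$ and a side, the long chords on this side that meet $J$, if any, now form a ladder $M=[g,h]$. By the second round, the rail of $M$ opposite to $J$ has no first-round mark in its interior. In the third round, mark the ends of $g$ and $h$ for every such $M$. If $M$ is a split, also mark the ends of the first rung $g'$ disjoint from $g$ and of the last rung $h'$ disjoint from $h$. The rungs before $g'$ all meet $g$, and those after $h'$ all meet $h$. Hence, on each side, an unmarked arc either is polar, with its pole marked, or lies after $[g,g']$ and before $[h',h]$ for some $M$.

Discard the $O(m)$ cells having a non-trivial rail that contains a mark. The remaining cells form $O(m)$ maximal ladders. Each is a fan or has both rails unmarked. In the latter case we declare it closed if both rails are polar on the other side, and (A) holds. Otherwise we call it $L^+=[e^-,f^+]$, and it satisfies (C). Let $e$ be its first rung disjoint from $e^-$, and $f$ its last rung disjoint from $f^+$. Apart from two cells, $L^+$ consists of two fans and, if $e<f$, the ladder $[e,f]$, which we declare open.

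The ends of $Q$ are marked and $B^+$ is unmarked. So $B^+$ is disjoint from $Q$ or lies in its interior. Neither $I$ nor $Q$ has a first-round mark in its interior, and this gives (D). Finally, each edge of $D$ lies in the rails of $O(1)$ bundles and $O(1)$ ladders $M$, and the open ladders that use a given $J$ and side lie in one bundle. This gives (E).
\end{proof}

Call a vertex \emph{special} if it is marked, or is an end of the first or last rung of a member of the family, or is an end of a rung of a cell outside the family. There are $O(m)$ special vertices, and they include all poles of closed ladders.

A \emph{double fan} is a maximal arc lying in the interior of rails of two fans of the family, one on each side. It is polar on both sides. A \emph{tube} is a double fan or a closed ladder, so there are $O(m)$ tubes. The vertices of a closed ladder are those of its rails, and the \emph{order} of a tube is its number of vertices. A rung is \emph{clean} if neither end is covered.

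A vertex of a double fan is \emph{regular} if it is uncovered and adjacent to both poles. A vertex of a closed ladder is \emph{regular} if it is not dirty, is not an end of a rail, has only clean rungs, and is of one of the following two kinds.
\begin{itemize}
\item A \emph{simple} vertex has exactly one rung. It then has degree four and is adjacent to the pole of its rail.
\item A \emph{spare} vertex has rungs to both ends of an edge of the other rail, called its \emph{base}.
\end{itemize}
The \emph{defect} of a tube is the number of its vertices that are not regular.

\begin{lemma}\label{lem:cover}
Suppose that $n_1$ vertices are covered, $n_2$ vertices lie on rails of open ladders, and $r$ rungs of closed ladders are not clean.
\begin{enumerate}[label=\emph{(\roman*)}]
\item All but $O(m+n_1)$ vertices lie in tubes or on rails of open ladders.
\item To all but $O(m+n_1+n_2)$ one-sided vertices $v$ we can assign distinct edges of $D$, their \emph{bases}, so that $v$ is joined by chords to both ends of its base.
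\item If the tubes contain at least $n/5$ vertices and $n_1+r\le\varepsilon n$, then there is a tube of order $\Omega(s)$ and defect $O(\varepsilon s+1)$ avoiding any two prescribed vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be neither special nor dirty. Then each of its chords is a rung of a member of the family. If all these members are fans, then $v$ is not their centre. So $v$ has one chord on each side and lies in a double fan. This proves (i).

Suppose that a cell of a closed ladder has a rail with an interior vertex. That vertex meets at most one long chord, so it is dirty. Hence, for all but $O(n_1)$ cells of closed ladders, each rail has at most one edge.

If $v$ as above is one-sided and on no open ladder, then two of its chords bound a cell of a closed ladder. With $O(n_1)$ exceptions this cell is a triangle, and it provides a base. If two vertices had the same base, one of them would be a pole and hence special. This proves (ii).

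The same observation shows that the defects of all tubes add up to $O(m+n_1+r)$. There are $O(m)$ tubes, each of order at most $s/2$, so $\Omega(m)$ of them have order $\Omega(s)$. Averaging gives (iii).
\end{proof}

A \emph{move} has a \emph{support}, which is a union of at most three arcs. It applies to a cycle $C$ that contains the support and contains no chord meeting it. It produces a new cycle by changing only edges within the vertex set of the support. Thus moves with disjoint supports can be applied in succession. If $N$ supports are given and each vertex lies in at most $p$ of them, then $\Omega(N/p)$ of them are pairwise disjoint. Indeed, of two intersecting arcs one contains the first vertex of the other, so there are $O(pN)$ intersecting pairs.

The simplest move is the \emph{shortcut}, which replaces an arc by a chord joining its ends. Next, suppose that $C$ contains the rails of a split $\sigma$ in the interior of longer arcs. The rungs of $\sigma$ leave each rail on the same side, so they lie on one side of $C$. Hence $C$, like $D$, traverses the two rails in opposite directions. Removing the edges and interior vertices of the rails and adding the first and last rung therefore \emph{cuts} $C$ into two cycles. If a second split $\tau$ has one rail on each of these cycles, the same operation for $\tau$ merges them. We call the combined move the \emph{exchange} of $\sigma$ and $\tau$.

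An \emph{ear} of a cycle is a subpath with one or two interior vertices whose ends are adjacent in $G$.

\begin{lemma}\label{lem:open}
Let $L$ be an open ladder, and let $C$ be a cycle to which moves with the support of $L$ apply.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $L$ is not cylindrical, then every split in $L^+$ can be exchanged with a minimal split of $M$ whose rails avoid those of $L^+$.
\item Some move with this support shortens $C$ by at least half the size of $L$.
\item If $L$ has a cell of length at most $4$, then some move with this support produces an ear inside the support.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $C$ along a split $\sigma$ in $L^+$. The parts of $I$ before and after $A^+$ then lie on different cycles. If $L$ is not cylindrical, then $Q$ lies on one of these cycles, so one of the two splits in (C) has a rail on each. Any minimal split inside it proves (i).

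For (ii) we take $\sigma=L^+$. For (iii), let the given cell $F$ have rungs $e_0<e_1$. We shortcut the short chords on $F$ and take $\sigma=[e_1,f^+]$. After cutting, the path $F-e_0$ is an ear of one of the two cycles. If $L$ is not cylindrical, then (i) completes both proofs.

Let $L$ be cylindrical and $M=[g,h]$. Perform the same operations on $D$, obtaining cycles $D_1$ and $D_2$ that contain the ends of $g$ and $h$, respectively. The \emph{tip} of $D_1$ is its path between the ends of $g$ through the first rung of $\sigma$. The tip of $D_2$ is defined symmetrically. A vertex of $D_1$ outside its tip has all its neighbours in $D_1$, because its chords cross neither $g$ nor $e^-$. The same holds for $D_2$. So every $D_1$--$D_2$ path lies in the support and has its ends in the tips.

By Menger's theorem there are four disjoint such paths. Any two of them merge the two cycles cut from $C$, once we delete from each tip the subpath between their ends. For (ii), choose the two paths with the fewest interior vertices. They use at most half of the interior vertices of the rails of $\sigma$.

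For (iii), by (T2) some $D_1$--$D_2$ path starts outside $F$. By the augmenting path proof of Menger's theorem, we may assume that one of our four paths starts outside $F$. Deleting the interior of the ear divides the tip of $D_1$ into two parts. If two paths start in the same part, we use them and the ear survives. Otherwise the ear is $avv'b$, and the paths start at $v$, at $v'$, and once in each part. By symmetry, the path starting in the part of $a$ does not start at $a$. Use this path and the one at $v'$. The new cycle contains $v'b$ and avoids $a$ and $v$, so we may replace $v'b$ by the ear $v'vab$.
\end{proof}

\section{Reservoir results}\label{sec:res}

A \emph{reservoir} of \emph{range} $w$ and \emph{cost} $\lambda$ consists of
\begin{itemize}
\item a plane graph $G'$ obtained from $G$ by adding at most one edge,
\item a Hamilton cycle $D$ of $G'$ and a subgraph $X$ of $D$ containing the added edge, and
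\item a cycle $C_0$ of $G'$ containing all \emph{free} edges, that is, the edges of $D$ outside $X$.
\end{itemize}
We require the following. If a cycle $C$ of $G'$ contains all edges of $C_0$ that are not free, then $G$ has a cycle of length
\[
n-(|C_0|-|C|)-\lambda-d\qquad\text{for every integer } 0\le d\le w .
\]
A \emph{boundary vertex} of $X$ is a vertex of $X$ that meets a free edge or has a neighbour outside $X$.

The proof of the next lemma uses a tube only through the edges that meet it. It therefore also applies to a tube found in a graph $G'$ as above, provided that the tube avoids the ends of the added edge. Put $K:=10^{10}$.

\begin{lemma}\label{lem:tube}
Let $u\ge10^4$ be an integer. If $G$ has a tube of order $t\ge Ku$ and defect at most $u/100$, then it has a reservoir of range $u$ and cost $u$ in which $X$ has at most $t+4$ vertices and at most $8$ boundary vertices.
\end{lemma}

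\begin{proof}
Put $b:=\lfloor u/100\rfloor$. We choose a new Hamilton cycle $D'$ and take $C_0=D'$. Given $u\le d\le2u$ and a cycle $C$ containing $X$, we must find a cycle of $G$ of length $|C|-d$.

To \emph{release} a pole $z$, take consecutive vertices $z,p,p'$ on a face and add the edge $zp'$ if it is missing. By (T1) we may choose $D'$ through $pzp'$, and we put this path into $X$. Replacing it by $pp'$ removes the added edge from $C$ and makes $z$ available elsewhere. A \emph{pole edge} is an edge of $D'$ between the tube and a pole. There are at most four pole edges.

Suppose first that the tube is a double fan. Here we need only $t\ge90u$. Release a pole $z$, and choose a subarc of at least $3u$ vertices that has regular ends and meets no pole edge. Its interior vertices have all their neighbours in the subarc or at the poles. So $D'$ runs through all its vertices along one path from end to end. Put this path and the poles into $X$. In $C$, replace the path by the subarc itself. By the pigeonhole principle, two regular vertices have exactly $d$ vertices between them. Joining them through $z$ gives the required cycle.

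Now let the tube be a closed ladder with rails $A$ and $B$. If some vertex has at least $100u$ rungs, then the interior of the opposite rail of its fan can be treated as a double fan. So assume that no vertex has that many rungs.

Apart from paths through the poles, a clean rung separates the vertices of the tube before it from those after it. A \emph{section} is a subladder whose first and last rungs are clean and disjoint. Their ends are its four \emph{corners}. A \emph{through path} is a component of the subgraph of $D'$ induced by a section that has one end on each of these two rungs.

\medskip\noindent\textbf{Choosing $D'$ and a section.}
Let $N_2:=10^4u$ and $N_1:=10^3N_2$, and assume that $A$ is the longer rail. Either every $N_1$ consecutive vertices of $A$ include a neighbour of its pole, or some section has at least $N_1-2b$ vertices on $A$ and no such neighbour. In the latter section the regular vertices of $A$ are spare and have distinct bases, so it has more than $N_1/2$ vertices on $B$. Repeat the argument for $B$ with $N_2$. After interchanging $A$ and $B$ if necessary, we reach one of two situations.
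\begin{enumerate}[label=(\alph*)]
\item Some section has at least $N_2/2$ vertices on $A$ and no vertex adjacent to a pole.
\item For some $N\ge N_2$ there are $15$ disjoint sections, each with at least $4N$ vertices on $A$. In each of them, any $N$ consecutive vertices of $A$ include a neighbour of the pole $z$ of $A$.
\end{enumerate}

In situation (a), let $S$ be that section. Take a spare vertex $v\in A$ in its middle, with base $yy'$, where $y$ precedes $y'$. By (T1) choose $D'$ through $yvy'$. Then $vy'$ is the only edge of $D'$ in $S$ from the vertices up to the rung $vy$ to the later ones. Hence $S$ has exactly one through path.

In situation (b), release $z$. For some three consecutive sections, no pole edge has an end in or between them. Starting in the middle one, $D'$ must leave through the first or the third. So one of these, which we call $S$, has a through path.

In both situations, all components of $D'$ in $S$ end at corners. Hence $S$ has either one through path containing all vertices other than corners, or two through paths containing all vertices. Put these paths, the corners and the poles into $X$. From now on $A$ and $B$ denote the rails of $S$.

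Suppose that there is just one through path $T$, and let $r$ be a clean rung disjoint from the corners. Deleting the ends of $r$ leaves at most three subpaths of $T$, each lying entirely before or entirely after $r$. So $r$ has a \emph{crossing vertex}: an end which, along $T$, follows all vertices before $r$ and precedes all vertices after $r$. A simple end $a$ of $r$ is always a crossing vertex, since $T$ either contains $r$ or contains both rail edges at $a$.

We also record the following observation for situation (b).

\begin{quote}
$(*)$ Let $y_0\in A$ and $d'\le2u$, and suppose that at least $b$ of the $d'$ vertices after $y_0$ are spare. Let $y$ be the first neighbour of $z$ after these $d'$ vertices, and let $l$ vertices lie between $y_0$ and $y$. None of the last $l-d'$ is simple, so at least $l-d'$ of the $l$ vertices are spare. If we delete the $l$ vertices but keep their bases, we can therefore reinsert some of them so as to lose exactly $d'$.
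\end{quote}

\noindent\textbf{Case 1.} \emph{There is one through path $T$, and some $4u$ consecutive vertices of $A$, at distance at least $200u$ from both ends of $A$, include no simple vertex.} This covers situation (a).

Take clean rungs $r$ and $r'$ at two of these vertices that are at least $3u$ apart. Replace the part of $T$ between their crossing vertices by a path along $B$. If the first crossing vertex lies on $A$, this path first follows $A$ up to the first rung whose end on $B$ is beyond $r$. The other end is treated symmetrically. The path uses at most $2b+4$ vertices of $A$, so we lose more than $2u$ vertices. Every regular vertex strictly between $r$ and $r'$ is either on the new path, or is a spare vertex of $A$ whose base is on it. If we reinsert all of the latter, we lose at most $b+3$ vertices, counting $z$. So every loss between $u$ and $2u$ can be attained.

\medskip\noindent\textbf{Case 2.} \emph{There are two through paths.}

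By planarity they have the same ends as $A$ and $B$, so we may replace them by $A$ and $B$. If $(*)$ applies with $d'=d$ to a neighbour $y_0$ of $z$ among the first $2N$ vertices of $A$, we join $y_0$ to $y$ through $z$ and are done. Otherwise take a neighbour $y_0$ of $z$ among the first $N$ vertices. All but $2b$ of the next $d$ vertices are simple. So there is a simple vertex between $10b$ and $13b$ steps after $y_0$, and $(*)$ fails for it too. Hence all but $3b$ of the $d+10b$ vertices after $y_0$ are simple. Two simple vertices then have exactly $d$ vertices between them, and we join them through $z$.

\medskip\noindent\textbf{Case 3.} \emph{There is one through path $T$, and Case 1 does not hold.}

Choose simple vertices $a_0$ and $a_1$ at distance between $200u$ and $300u$ from the two ends of $A$. Let their rungs be $a_0b_0$ and $a_1b_1$. Let $x_0x_0'$ be the first rung whose end $x_0'$ on $B$ is after $b_0$, and let $x_1x_1'$ be the last rung whose end $x_1'$ on $B$ is before $b_1$. Let $y'$ be the first neighbour of $z$ after $x_1$ on $A$. For a neighbour $y$ of $z$ between $x_0$ and $x_1$, replace the part of $T$ from $a_0$ to $a_1$ by
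\[
a_0\,A\,x_0\;x_0'\,B\,x_1'\;x_1\,A\,y\;z\;y'\,A\,a_1 ,
\]
where the part from $x_1$ to $y$ runs backwards along $A$.

This loses the $l$ vertices between $x_0$ and $y$. It also loses a fixed set of $\lambda_0\le b+2$ vertices, consisting of irregular vertices and possibly $b_0$ and $b_1$. Put $d':=d-\lambda_0$. If $(*)$ applies to $x_0$ and $d'$, we are done. Otherwise all but $2b$ values $l\in[0,d'-1]$ can be attained by a choice of $y$. We may also turn from $B$ to $A$ at any of the $2b+1$ rungs preceding $x_1x_1'$. These choices lose a further $l'$ vertices, for $2b+1$ distinct values $l'\in[1,5b+2]$. One of them satisfies $l+l'=d'$ with $l$ attainable.
\end{proof}

\begin{lemma}\label{lem:base}
For every $w_0\ge10^4$ there is $\kappa_0$ such that, if $n\ge\kappa_0$, then $G$ has a reservoir of range at least $w_0$ whose range, cost and number $|V(X)|$ are all at most $\kappa_0$.
\end{lemma}

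\begin{proof}
As $G$ has minimum degree at least four, it has a triangular face. Choose $D$ through two of its edges. Let $\varepsilon$ be a small absolute constant, and work at a scale $s$ that is large in terms of $w_0$ and $\varepsilon$. Call a face \emph{good} if it is
\begin{itemize}
\item a hanging face of length at most $4$,
\item a cell of length at most $4$ of an open ladder, or
\item a triangular cell of a closed ladder whose two rungs meet in a covered vertex $v$.
\end{itemize}
Let $g$ be the number of good faces.

Each good face gives a move that produces an ear. For a hanging face, shortcut all its chords except the outermost one. For the second type, use Lemma~\ref{lem:open}. For the third type, shortcut a chord covering $v$, shortcut the edge opposite to $v$ if it is a chord, and insert $v$ into that edge.

Each of these supports has $O(s)$ vertices, and each vertex lies in $O(s)$ of them. So if $g\ge\varepsilon n$ and $n$ is large, we can choose $w_0$ disjoint supports avoiding the initial triangle. Let $X$ consist of these supports and the two edges of the triangle, and let $C_0$ be the result of the moves. It has $w_0+1$ disjoint ears, one of which has a single interior vertex. Replacing suitable ears by edges shortens a cycle by any amount up to $w_0$, so we have the required reservoir.

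Now let $g<\varepsilon n$. For a vertex $v$, let $t(v)$ and $q(v)$ count the triangular and the non-triangular cells whose two rungs meet in $v$. Then $t(v)+q(v)\le\deg v-3$. Call $v$ \emph{full} if $t(v)=\deg v-3$. A full vertex is one-sided. By Euler's formula, the number of triangular faces is
\[
8+\sum_v(\deg v-4)+\sum_F(|F|-4)^+ .
\]
All but $g+O(m)$ of them are counted by $\sum_v t(v)$. Writing $Z$ for the set of $O(m)$ poles of closed ladders, we obtain
\begin{equation}\label{eq:1}
\sum_F(|F|-4)^++\sum_{z\in Z}q(z)\le\#\{\text{full vertices}\}+O(g+m).
\end{equation}

A full vertex that is not special has a triangular cell in an open or closed ladder. Unless this cell is good, the vertex is \emph{exposed}: it is an uncovered vertex of a closed ladder with no chord on the other side. Consider the face $F$ on that other side at an exposed vertex of a rail $A$. It is not hanging. Apart from $O(m)$ faces, $F$ is a cell with a rail inside $A$. Both its rungs then go to the pole of $A$, and $F$ serves at most $|F|-3$ exposed vertices. Hence
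\begin{equation}\label{eq:2}
\#\{\text{exposed vertices}\}\le\sum_{F\text{ not hanging}}(|F|-4)^++\sum_{z\in Z}q(z)+O(m).
\end{equation}

By (\ref{eq:1}) and (\ref{eq:2}), the sum of $(|F|-4)^+$ over the hanging faces is $O(g+m)$. We have $|F|-2\le3(|F|-4)$ whenever $|F|\ge5$, and the other hanging faces are good. So the sum of $|F|-2$ over the hanging faces, and with it the number of covered vertices, is $O(g+m)$.

In a closed ladder, a cell whose rungs meet in a covered vertex is good or has a dirty vertex in the interior of a rail. So only $O(g+m)$ rungs of closed ladders are not clean.

Finally, suppose that $n'$ vertices lie in closed ladders. Then (\ref{eq:1}) gives $\sum_F(|F|-4)^+\le n'+O(g+m)$. Therefore at most $3n'+O(g+m)$ vertices lie on rails of open ladders. By Lemma~\ref{lem:cover}(i), the tubes contain at least $n/5$ vertices. Lemma~\ref{lem:cover}(iii) now gives a tube of order $\Omega(s)$ and defect $O(\varepsilon s+1)$. Since $\varepsilon$ is small and $s$ is large, Lemma~\ref{lem:tube} applies to it with some $u\ge w_0$.
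\end{proof}

\section{Shortening results}\label{sec:short}

\begin{lemma}\label{lem:descent}
There are absolute constants $K_1$ and $w_0\ge10^4$ such that for every $\kappa$ there is $c>0$ with the following property. Let $w_0\le w\le cn$, and let $D$ be a Hamilton cycle of $G$. Let $X$ be a subgraph of $D$ with at most $\kappa w$ vertices and at most $\kappa$ boundary vertices, and let $C_0$ be a cycle containing all free edges. Then one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)}]
\item There is a sequence of cycles from $C_0$ to a cycle of length at most $|C_0|-cn$ in which consecutive lengths differ by at most $w$, and every cycle contains all edges of $C_0$ that are not free.
\item For any two prescribed vertices there is a tube avoiding them, of order between $2Kw$ and $K_1w$ and of defect at most $w/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a small absolute constant, and put $\theta:=\delta/100$. Choose $1/K_1$, $\eta$, $\beta$, $1/w_0$ and $c$ in this order, each sufficiently small in terms of the earlier ones. Only $c$ depends on $\kappa$. Put $W:=K_1w$, and suppose that (a) fails.

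We use only moves whose supports avoid $X$. The arcs of each support are linked by chords, so a support that meets $X$ either contains a boundary vertex or lies inside $X$. In each family of supports below, we therefore lose only $O(\kappa W)$ vertices by discarding those that meet $X$. This is negligible, since $W\le K_1cn$.

\medskip\noindent\textbf{Step 1: the scale $w$.}
Call a chord \emph{small} if its ends are joined by an arc with at most $w$ interior vertices, and say that it \emph{passes over} these vertices. Small chords pass over fewer than $\beta n$ vertices in total. Otherwise, shortcutting the maximal small chords on one side, one at a time, would give (a). Every chord that is short at scale $w$ is small.

At scale $w$, fewer than $\beta n$ vertices lie on rails of open ladders. Otherwise $\Omega(\beta n/w)$ open ladders have size $\Omega(\beta w)$. A bundle contains $O(1/\beta)$ of these, so by (E) we can choose $\Omega(\beta^2n/w)$ with disjoint supports. By Lemma~\ref{lem:open}(ii), each shortens the cycle by $\Omega(\beta w)$ and by at most $w$. This gives (a).

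Lemma~\ref{lem:cover} now yields two facts.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item All but $O(\beta n)$ one-sided vertices have bases, and these bases are distinct.
\item All but $O(\beta n)$ vertices lie in $O(n/w)$ arcs, each polar on some side at scale $w$.
\end{enumerate}

\noindent\textbf{Step 2: reinserting vertices.}
Call a vertex \emph{bad} for the current cycle if a small chord meets it or passes over it, or if it is one-sided and has no base that is a free edge of the current cycle.

A move is \emph{compensated} if it deletes at least $\delta w$ vertices, and all but at most $w$ of them have bases that are free edges of the new cycle. We can insert those vertices into their bases and then remove them one at a time. So a compensated move can be carried out in steps of at most $w$.

Our compensated moves remove at most four more edges than vertices. Hence, until we have deleted $cn$ vertices, there are only $O(\beta n)$ bad vertices. Call a support \emph{useful} if it admits a compensated move whenever it contains at most $\theta w$ bad vertices. Suppose that we have a family of disjoint useful supports whose number is much larger than both $(\text{number of bad vertices})/(\theta w)$ and $cn/(\delta w)$. Then we can always apply another compensated move, until (a) holds.

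From now on we work at scale $W$, with windows that are unions of the windows at scale $w$. A chord that is long at scale $W$ is then long at scale $w$.

\medskip\noindent\textbf{Step 3: short chords.}
We claim that fewer than $\eta n/W$ maximal short chords are not small. Otherwise $\Omega(\eta n/W)$ of them have disjoint arcs. Under each of these, choose a minimal chord $e$ on the same side that is not small. Shortcutting $e$ deletes more than $w$ vertices.

A deleted vertex $v$ that is not bad lies on the face under $e$ and is one-sided, so it has a base. If this base lies in the arc of $e$, then by (T2) its ends are not on that face, and so they are bad. This happens for at most $2\theta w$ vertices $v$. Hence the arc of $e$ is useful. As $\beta$ is much smaller than $\eta\theta/K_1$, Step 2 gives (a). This proves the claim.

It follows that $O(\eta n)$ vertices are covered. It also follows that at most $2\eta n$ long chords have an end covered by a maximal short chord that is not small.

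We next claim that fewer than $\eta n$ rungs of closed ladders have an end covered by a maximal short chord that is small. Otherwise half of these rungs lie on one side. For such an end $v$, let $d_v$ be the number of its long chords on that side. By (A), their other ends lie in one window. So some arc $R_v$ with at most $w$ vertices contains at least $d_v/K_1$ of these ends, and starts and finishes at two of them. The arcs $R_v$ are edge-disjoint.

Once the chord covering $v$ has been shortcut, we may replace $R_v$ by a path through $v$. This shortens the cycle by at least $d_v/K_1-3$ and by at most $w$. Colour the windows red or blue at random. Keep $v$ if its covering chord lies in red windows and $R_v$ lies in a blue window, which happens with probability at least $1/8$. The operations for the kept vertices are compatible. There are fewer than $\beta n$ vertices $v$, so for some colouring these operations shorten the cycle by at least
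\[
\tfrac18\bigl(\eta n/(2K_1)-3\beta n\bigr)-O(\kappa W)\ge cn .
\]
This gives (a), and the second claim follows. Altogether, $O(\eta n)$ rungs of closed ladders are not clean.

\medskip\noindent\textbf{Step 4: open ladders.}
From now on we also count the $O(\eta n)$ dirty vertices as bad. We first show the following.

\begin{quote}
$(**)$ Let $\sigma$ and $\tau$ be splits on opposite sides that can be exchanged. Suppose that $\sigma$ is minimal among the splits of size at least $\delta w$, that $\tau$ is a minimal split, and that their rails contain at most $\theta w$ bad vertices. Then the exchange is compensated.
\end{quote}

Remove the first or the last cell of $\sigma$. If a split remains in either case, then $\sigma$ consists of one cell and a \emph{remainder} of size less than $\delta w$. Otherwise $\sigma$ is a single cell, or consists of two cells that are fans with centres on different rails. The split $\tau$ has one of the last two forms.

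Let $v$ be an interior vertex of a rail of one of these at most four cells, and suppose that $v$ is not bad. It has no chord on the side of its cell, so it is one-sided and has a base. Suppose that the exchange removes this base, and let $y$ be an end of the base. For all but $O(\delta w)$ choices of $v$, the vertex $y$ is not bad, is not in the remainder, and is not an end of a rung of these cells. Then $y$ is also an interior vertex of a rail of one of the cells. The chord $vy$ lies on the side opposite to both cells, so the two cells belong to the same split. By (T2) they are different.

Let $aa'$ be their common rung, with $a$ on the rail of $v$. Draw a closed curve from $v$ to $a$ through the first cell, from $a$ to $y$ through the second, and back alongside $yv$. It meets $G$ in three vertices, and it separates $a'$ from the vertices of the first cell between $v$ and $a$. By 4-connectivity, $v$ is next to $a$ on its cell. Thus only $O(\delta w)$ deleted vertices cannot be reinserted, and $(**)$ follows.

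Now suppose that at least $n/2$ vertices lie on rails of open ladders. Cut the arcs of (F2) at the ends of these rails, obtaining $O(n/w)$ pieces. Since $\delta$ is small, at most $n/10$ vertices lie in pieces with fewer than $31\delta w$ vertices. Hence there are $\Omega(n/W)$ open ladders $L$ of size $\Omega(W)$ with the following property: the interior of a rail of $L$ contains an arc $U$ with at least $30\delta w$ vertices that is polar on some side at scale $w$. By (E), $\Omega(n/W)$ of them have disjoint supports. As $\eta$ is much smaller than $\theta/K_1$, Step 2 gives (a) once we show that these supports are useful.

If $L$ is not cylindrical, this follows from Lemma~\ref{lem:open}(i) and $(**)$. So let $L$ be cylindrical, and suppose that its support contains at most $\theta w$ bad vertices. The bundles of $L$ and $M$ join the same two windows. Let $\mathcal B_1$ be the one on the side where $U$ is polar, and let $\mathcal B_2$ be the other. Number the vertices of the two windows so that each bundle is a non-decreasing sequence of pairs $(i,j)$, where $i$ is in the window of $U$. By (C) and (D), all rungs of $L$ and $M$ have both ends on the rails of both bundles.

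Cut $U$ at the first and last chord of $\mathcal B_1$ that meet it. We obtain an arc $U'$ of at least $9\delta w$ vertices lying strictly between the ends of two chords $(i^-,j^-)$ and $(i^+,j^+)$ of $\mathcal B_1$, where these chords are consecutive or satisfy $j^-=j^+$. A vertex $v\in U'$ that is not bad has at most one chord in $\mathcal B_1$, so it has a chord $(v,y)$ in $\mathcal B_2$. Call $v$ \emph{high} if it has such a chord with $y>j^+$, and \emph{low} if it has one with $y<j^-$.

If $j^-=j^+$, then $v$ lies on a cell containing $j^+$, so it is high or low by (T2). If the two chords are consecutive, then $v$ is one-sided, and by (T2) an end of its base in $[j^-,j^+]$ must be covered. Thus in both cases all but $3\theta w$ vertices of $U'$ are high or low. No high vertex precedes a low one. Reversing the numbering if necessary, we find high vertices $x<x'$ with at least $\delta w$ and at most $4\delta w$ vertices between them.

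Let $i\ge x'$ be the first vertex that meets $\mathcal B_1$. Choose $(i,j)\in\mathcal B_1$ and $(x,y)\in\mathcal B_2$ with $j<y$ and with $y-j$ minimum. Such a pair exists because $x$ is high. The arcs $[x,i]$ and $[j,y]$ lie on the rails of both bundles. There are two cases.

Suppose first that every two-sided vertex strictly between $j$ and $y$ is bad. The chords $(i,j)$ and $(x,y)$ interlace, so replacing the arcs $[x,i]$ and $[j,y]$ by them gives a cycle. This deletes at least $\delta w$ vertices. Apart from the bad ones and at most $4\delta w+1$ others, the deleted vertices are one-sided and have bases. None of these bases is removed, since otherwise a chord to one of its ends would cross $(i,j)$ or $(x,y)$ on the same side. So this move is compensated.

Suppose instead that some two-sided vertex $j^*$ strictly between $j$ and $y$ is not bad. It has chords $(i^*,j^*)\in\mathcal B_1$ and $(x^*,j^*)\in\mathcal B_2$. The minimality of $y-j$ gives $i^*>i$ and $x^*<x$. Take a chord $(x',y')\in\mathcal B_2$, and note that $y'\ge y$. Then
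\[
[(x^*,j^*),(x',y')]\qquad\text{and}\qquad[(i,j),(i^*,j^*)]
\]
are splits whose four rails are edge-disjoint and alternate around the cycle. The first has size at least $\delta w$. So they contain splits $\sigma$ and $\tau$ to which $(**)$ applies.

Hence the supports are useful and (a) holds, a contradiction. So fewer than $n/2$ vertices lie on rails of open ladders. By Step 3 and Lemma~\ref{lem:cover}, there is a tube of order $\Omega(W)$ and defect $O(\eta W+1)$ avoiding any two prescribed vertices. Its order is at most $W/2$. By the choice of $K_1$, $\eta$ and $w_0$, this is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_1$ and $w_0$ from Lemma~\ref{lem:descent}, and $\kappa_0$ from Lemma~\ref{lem:base}. Let $c\le1$ be given by Lemma~\ref{lem:descent} for $\kappa:=\kappa_0+K_1+8$, and put $k_0:=2\kappa_0$. Let $k_0\le k\le cn$.

Consider the reservoir from Lemma~\ref{lem:base}, together with all reservoirs whose range and cost both equal some $w\in[w_0,k]$ and in which $X$ has at most $\kappa w$ vertices and at most $\kappa$ boundary vertices. Among these choose one of largest range $w$, and let $\lambda$ be its cost. Then $\lambda\le k$ and $w\le k\le cn$. If $k\le\lambda+w$, the definition of a reservoir with $C=C_0$ gives a cycle of length $n-k$. So assume that $k>\lambda+w$. Then $2w\le k$, either because $\lambda=w$ or because $w\le\kappa_0$.

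Apply Lemma~\ref{lem:descent} to the graph $G'$ of the reservoir, which is again 4-connected and plane. If (b) holds, take a tube avoiding the ends of the added edge. Lemma~\ref{lem:tube} with $u=2w$ then gives a reservoir of range and cost $2w$ that contradicts our choice.

So (a) holds. Along its sequence of cycles $C$, the number $|C_0|-|C|+\lambda$ starts at $\lambda\le k$, ends at a value at least $cn\ge k$, and changes by at most $w$ in each step. For some $C$ it therefore equals $k-d$ with $0\le d\le w$. By the definition of a reservoir, $G$ has a cycle of length $n-k$.
\end{proof}

\end{document}
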